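\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\overline}

\title{A note on the K3 surfaces of two planes in a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hartlieb's theorem that the two K3 surfaces of a very general cubic fourfold with two intersecting planes are not isomorphic. It rests on a computation modulo two in the cohomology of the cubic. We also recover the relation between the two surfaces when the planes share a line.
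\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to compare the K3 surfaces defined by two planes in a smooth complex cubic fourfold $X$. A plane $P\subset X$ determines a K3 surface $S_P$ and a class $\alpha_P\in\Br(S_P)[2]$. By work of Kuznetsov \cite{Kuz10} and Moschetti \cite{Mos18}, the category $D^b(S_P,\alpha_P)$ does not depend on $P$. Disjoint planes even give the same surface \cite[\S3, App.]{Voi86}, and Kapustka, Kapustka and Moschetti asked whether this persists for planes meeting in a point \cite[Quest.\ 5.1]{KKM20}. Hartlieb showed that it fails both for a point and for a line.

\begin{theorem}[{\cite[Thm.\ 1.2]{Har25}; see Thm.\ \ref{thm:notiso}}]\label{thm:main}
Let $X$ be very general among the cubic fourfolds containing two planes $P_1,P_2$ that meet in a point, or among those containing two planes $P_1,P_2$ that meet along a line. Then $S_{P_1}$ and $S_{P_2}$ are neither isomorphic nor derived equivalent.
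\end{theorem}

The proof in \cite{Har25} degenerates to Eckardt cubics. It uses the fibre of the Prym map over the intermediate Jacobian of a cubic threefold, as well as the Picard lattices and automorphism groups of three families of K3 surfaces. Derived equivalence is then excluded by counting Fourier--Mukai partners, by computer in the case of a point.

Our proof uses none of this and handles both cases together. Let $T\subset H^4(X,\ZZ)$ be the transcendental lattice, and let $Q$ be the class of a quadric residual to $P$. From Voisin's description of the cohomology of a cubic with one plane, we deduce that, up to the sign of the form,
\[
T(S_P)=\bigl\{\tfrac12v \bigm| v\in T,\ v\equiv0\text{ or }Q \bmod 2H^4(X,\ZZ)\bigr\}\subset T_\QQ .
\]
Intersecting planes have different classes modulo two. For very general $X$ they therefore give different lattices in $T_\QQ$. These cannot be Hodge isometric, because the only Hodge isometries of $T_\QQ$ are $\pm1$.

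The same formula shortens the proofs of Hartlieb's results on planes that share a line. Elliptic fibrations are not required to have a section.

\begin{theorem}[{\cite[Thms.\ 1.3--1.5]{Har25}; see Section \ref{sec:line}}]\label{thm:line}
In the situation of Theorem \ref{thm:main}, suppose that $L=P_1\cap P_2$ is a line.
\begin{enumerate}
\item[(i)] Each $S_{P_i}$ has a unique elliptic fibration, and the two fibrations have the same Jacobian $S\to\PP^1$. If $\beta_i\in\Br(S)$ is the class of the torsor $S_{P_i}$, then $\beta_2$ restricts to $\alpha_{P_1}$ and $\beta_1$ restricts to $\alpha_{P_2}$.
\item[(ii)] The pullbacks of the two fibrations along the Gauss map $L\to\PP^1$ are isomorphic over $L$. The resulting surface $F_L$ is smooth and minimal of Kodaira dimension one, and the double covers $f_i\colon F_L\to S_{P_i}$ satisfy $f_i^*\alpha_{P_i}=0$.
\item[(iii)] The Fano correspondence gives Hodge isometries
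\[
T(S_{P_i},\alpha_{P_i})\simeq\bigl(T,-(\,.\,)\bigr)\simeq\bigl(f_1^*T(S_{P_1})\cap f_2^*T(S_{P_2}),\tfrac12(\,.\,)\bigr).
\]
\end{enumerate}
\end{theorem}

Here we identify the Brauer group of a K3 surface $Y$ with $\operatorname{Hom}(T(Y),\QQ/\ZZ)$ and write $T(Y,\alpha)=\ker\alpha$. Restriction in (i) refers to the natural inclusion $T(S_{P_i})\subset T(S)$. We do not revisit the application to equivariant derived categories in \cite[Thm.\ 1.6]{Har25}.

Let us indicate the origin of the ideas. Separating K3 surfaces by the position of their lattices relative to a Hodge structure with few isometries is a standard device in the study of Fourier--Mukai partners, see \cite{Muk87,Ma10}. For planes sharing a line, the overlattices $T\subset T(S_{P_i})$ appear in \cite[Sec.\ 5]{Har25}. There their distinctness is deduced from Theorem \ref{thm:main}, whereas we prove it directly and reverse the implication. Galluzzi and van Geemen \cite{GvG24} used Voisin's result to compute the abstract lattice $\Pic(S_P)$ when it has rank two; this invariant agrees for $P_1$ and $P_2$. Planes meeting in a point have also been studied recently in connection with Verra fourfolds \cite{GvG26,JMM26}.

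Section \ref{sec:plane} recalls the case of one plane, and Section \ref{sec:lattices} proves Theorem \ref{thm:main}. Section \ref{sec:line}, which is not needed for that proof, treats Theorem \ref{thm:line}. All cubic fourfolds are smooth and defined over $\CC$, and Tate twists are omitted.

\section{Cubic fourfolds containing a plane}\label{sec:plane}

We first fix notation. The standard facts recalled here can be found in \cite[\S1]{Voi86}, \cite[Ch.\ 6.1]{Huy23} and \cite{Mos18}.

The lattice $H=H^4(X,\ZZ)$ is unimodular of rank $23$, and $h^{3,1}(X)=1$. The Hodge classes form a positive definite sublattice, whose orthogonal complement is $T$. Let $\eta$ be the square of the hyperplane class. For a plane $P\subset X$ we have $\eta^2=P^2=3$ and $\eta\cdot P=1$. Two distinct planes have product $0$, $1$ or $-1$, according as they are disjoint, meet in a point, or meet along a line. In particular, distinct planes have distinct classes, so $X$ contains only finitely many planes. Put
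\[
K=\langle\eta,P\rangle\subset H,\qquad Q=\eta-P .
\]

The three-spaces containing $P$ form a $\PP^2$, and each of them cuts out $P$ and a quadric of class $Q$. The singular quadrics lie over a sextic $C_P\subset\PP^2$, which is smooth for general $(X,P)$. It always has at worst nodes, and these correspond to the quadrics of rank less than three. The K3 surface $S_P$ is the minimal resolution of the double plane branched along $C_P$. Let $h$ be the pullback of the class of a line, and let $S_P^\circ\subset S_P$ be the complement of the exceptional curves.

A point of $S_P^\circ$ is a quadric of rank at least three together with a ruling. The lines of these rulings form an \'etale locally trivial $\PP^1$-bundle $\pi\colon F_P^\circ\to S_P^\circ$, and $\alpha_P$ is the unique extension of its Brauer class to $S_P$. The universal line defines the Fano correspondence $\varphi\colon H\to H^2(F_P^\circ,\ZZ)$.

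\begin{theorem}[{Voisin \cite[\S1]{Voi86}, cf.\ \cite[Prop.\ 6.1.18]{Huy23}}]\label{thm:voisin}
Suppose that $C_P$ is smooth. Then there is an embedding of Hodge structures
\[
j\colon K^\perp\hookrightarrow h^\perp\subset H^2(S_P,\ZZ),
\]
with image of index two in $h^\perp$, such that $j(x)\cdot j(y)=-x\cdot y$ and $\pi^*j(x)=\varphi(x)$.
\end{theorem}

As in \cite[Prop.\ 2.3]{Har25}, we pass to nodal sextics by specialization. There is no need, however, to extend the $\PP^1$-bundle over the exceptional curves.

\begin{lemma}\label{lem:nodal}
Theorem \ref{thm:voisin} also holds when $C_P$ is singular.
\end{lemma}

\begin{proof}
Choose a family of cubics $X_t\supset P$ over a disc, with $X_0=X$ and with smooth sextic for $t\ne0$. After a finite base change, the double planes have a simultaneous resolution $\mathcal S$ \cite{Ati58}, with fibres $S_t$. The union $E\subset S_0$ of the exceptional curves has real codimension four in $\mathcal S$, so
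\begin{equation}\label{eq:purity}
H^2(\mathcal S\setminus E)=H^2(\mathcal S)=H^2(S_t)
\end{equation}
for all $t$ and any constant coefficients. The rulings form a $\PP^1$-bundle $\pi$ over $\mathcal S\setminus E$. For $x\in K^\perp$, the class $\varphi(x)$ on its total space has degree $x\cdot Q=0$ on the fibres. By the Leray sequence, $\varphi(x)=\pi^*j(x)$ for a unique integral class $j(x)$ in \eqref{eq:purity}.

For $t\neq0$ this is Voisin's map. The assertions about lattices do not depend on $t$, and the equality $j(H^{3,1}(X_t))=H^{2,0}(S_t)$ extends to $t=0$ by continuity.
\end{proof}

In particular, $j_\QQ$ identifies $T_\QQ$ with $T(S_P)_\QQ$. We write $T_P\subset T_\QQ$ for the lattice corresponding to $T(S_P)$.

\section{Transcendental lattices}\label{sec:lattices}

In this section we determine $T_P$ and compare the answers for two planes.

\subsection{Reduction modulo two}

A bar denotes the image in $H/2H$, which carries a nondegenerate bilinear form. If $N\subset H$ is generated by $r$ classes that are linearly independent modulo two, then
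\begin{equation}\label{eq:perp}
\ol{N^\perp}=(\ol N)^\perp .
\end{equation}
Indeed, the left side is contained in the right side, and both have dimension $23-r$ because $N^\perp$ is primitive.

\begin{lemma}\label{lem:parity}
If two distinct planes $P_1,P_2\subset X$ meet, then $\ol\eta,\ol P_1,\ol P_2$ are linearly independent. For any plane $P$ in any cubic fourfold, $\ol\eta$ and $\ol P$ are linearly independent.
\end{lemma}

\begin{proof}
The smooth cubics containing a given plane, or a given pair of planes, form a connected family. Moreover, $\GL_6$ acts transitively on the pairs of planes with intersection of a given dimension. Both claims thus follow once we have checked the first on one example of each type.

The Fermat cubic contains the planes
\[
P(a,b,c)=V(x_0+ax_1,\ x_2+bx_3,\ x_4+cx_5),\qquad a^3=b^3=c^3=1 .
\]
Two of them meet, and so have odd product, exactly when the triples agree in some position. Let $\zeta$ be a primitive cube root of unity. Take $P_1=P(1,1,1)$, and take $P_2=P(1,\zeta,\zeta)$ for a point or $P_2=P(1,1,\zeta)$ for a line. Pairing a relation $m\ol\eta+n_1\ol P_1+n_2\ol P_2=0$ with $\eta$, $P(\zeta,\zeta,\zeta)$ and $P(\zeta,\zeta^2,1)$ gives
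\[
m+n_1+n_2=m+n_2=m+n_1=0\quad\text{in }\ZZ/2\ZZ.
\]
Hence $m=n_1=n_2=0$.
\end{proof}

\begin{proposition}\label{prop:formula}
For every plane $P$ in a cubic fourfold,
\[
T_P=\bigl\{\tfrac12v\bigm| v\in T,\ \ol v\in\{0,\ol Q\}\bigr\}.
\]
\end{proposition}

\begin{proof}
The integral lattice $M=j_\QQ^{-1}(h^\perp)$ contains $K^\perp$ with index two. So $M=K^\perp+\ZZ\cdot\frac12u$ for some $u\in K^\perp$ with $\ol u\ne0$. Since $M$ is integral, $u$ pairs evenly with $K^\perp$, and \eqref{eq:perp} gives $\ol u\in\ol K$. As $u\cdot\eta=0$, while $\eta\cdot\eta$ and $P\cdot\eta$ are odd, we must have $\ol u=\ol\eta+\ol P=\ol Q$. Thus
\[
2M=2K^\perp+\ZZ u=\bigl\{v\in K^\perp\bigm|\ol v\in\{0,\ol Q\}\bigr\}.
\]
Intersecting with $T_\QQ$ gives the claim.
\end{proof}

\subsection{The two K3 surfaces are not isomorphic}

Fix distinct planes $P_1,P_2\subset\PP^5$ that meet, and let $U$ be the space of nonsingular cubic forms vanishing on both. For $X$ in $U$, put $N=\langle\eta,P_1,P_2\rangle$ and $Q_i=\eta-P_i$. The next lemma is the usual Noether--Lefschetz argument.

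\begin{lemma}\label{lem:general}
For very general $X$ in $U$, we have $T=N^\perp$, and every Hodge endomorphism of $T_\QQ$ is a scalar.
\end{lemma}

\begin{proof}
The space $U$ has dimension $56-19=37$ in the case of a point and $56-16=40$ in the case of a line. The stabilizer $G\subset\GL_6$ of the two planes has dimension $19$ and $22$, respectively. A cubic contains finitely many planes, so each isomorphism class meets $U$ in finitely many $G$-orbits. Hence $U$ has at least $18$ moduli.

On any small ball in $U$, the period $H^{3,1}(X)$ lies on the smooth $18$-dimensional quadric in $\PP(N^\perp_\CC)=\PP^{19}$ defined by the intersection form. By the local Torelli theorem (the period map of a cubic fourfold is an immersion on its deformation space), the periods fill an open subset of this quadric. The eigenvectors of a non-scalar endomorphism of $N^\perp_\QQ$ lie in finitely many proper linear subspaces, and there are countably many such endomorphisms. So a very general period is not an eigenvector of any of them,\footnote{The analytic subsets discarded here are Hodge loci, hence algebraic \cite{CDK95}. Theorem \ref{thm:main} does not depend on this fact. Take the $P_i$ to be coordinate planes. By Baire's theorem, some form in $U$ with algebraically independent coefficients is not discarded. All such forms are conjugate under $\operatorname{Aut}(\CC)$, which preserves the conclusion of the theorem.} and every Hodge endomorphism of $N_\QQ^\perp$ is a scalar.

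A nonzero Hodge class $a\in N^\perp$ would give the Hodge endomorphism $x\mapsto(x\cdot a)a$, which has rank one. Hence $T=N^\perp$.
\end{proof}

\begin{theorem}\label{thm:notiso}
For very general $X$ in $U$, both $T_{P_1}$ and $T_{P_2}$ contain $T$ with index two, and
\begin{equation}\label{eq:intersection}
T_{P_1}\cap T_{P_2}=T .
\end{equation}
There is no Hodge isometry $T(S_{P_1})\simeq T(S_{P_2})$. In particular, $S_{P_1}$ and $S_{P_2}$ are neither isomorphic nor derived equivalent.
\end{theorem}

\begin{proof}
All products among $\eta,P_1,P_2$ are odd, so $Q_i$ pairs evenly with $N$. By \eqref{eq:perp} and Lemmas \ref{lem:parity} and \ref{lem:general}, the classes $\ol Q_1$ and $\ol Q_2$ lie in $\ol T$ and are nonzero and distinct. Proposition \ref{prop:formula} now gives $[T_{P_i}:T]=2$ and \eqref{eq:intersection}. In particular, $T_{P_1}\ne T_{P_2}$.

A Hodge isometry $T_{P_1}\to T_{P_2}$ extends to a Hodge isometry of $T_\QQ$, which is $\pm1$ by Lemma \ref{lem:general}. This forces $T_{P_1}=T_{P_2}$, a contradiction. Finally, an isomorphism of K3 surfaces induces a Hodge isometry of transcendental lattices, and so does a derived equivalence \cite{Muk87,Orl97}.
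\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Two planes intersecting along a line}\label{sec:line}

We now prove Theorem \ref{thm:line}. The surface $F_L$, its description as a fibre product, and the final comparison of kernels are taken from \cite{Har25}. We replace the computer calculations used there by one determinant, a reconstruction theorem for elliptic K3 surfaces by a rigidity argument, and the discriminant forms by \eqref{eq:intersection}.

Throughout, $X$ is very general and $L=P_1\cap P_2$ is a line. We write $S_i$, $\alpha_i$, $T_i$ and $j_i$ for the objects attached to $P_i$.

\subsection{The elliptic fibrations}

In suitable coordinates, $P_i=V(x_i,x_4,x_5)$ and
\[
X=V(2x_1x_2x_3+x_4q_4+x_5q_5)
\]
with general quadratic forms $q_4,q_5$. Let $B\simeq\PP^1$ be the pencil of hyperplanes containing $\Pi=V(x_4,x_5)$. A point $b=[b_4:b_5]$ stands for $V(b_5x_4-b_4x_5)$, and we put $q_b=b_4q_4+b_5q_5$. Along $L$, the differential of the equation of $X$ is $q_4\,dx_4+q_5\,dx_5$. So the Gauss map restricts to a double cover $\gamma\colon L\to B$ with $\gamma^{-1}(b)=V(q_b|_L)$.

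A three-space containing $P_1$ and contained in the hyperplane $b$ is given by $(x_1,x_4,x_5)=z\cdot(\lambda,\mu b_4,\mu b_5)$ for some $[\lambda:\mu]\in\PP^1$. In the coordinates $x_0,x_2,x_3,z$, its residual quadric is
\begin{equation}\label{eq:quadric}
2\lambda x_2x_3+\mu\,q_b(x_0,\lambda z,x_2,x_3,\mu b_4z,\mu b_5z)=0 .
\end{equation}
For $\mu\neq0$, this quadric meets $L=V(x_2,z)$ in the scheme $\gamma^{-1}(b)$. For $\mu=0$, the three-space is $\Pi$ and the quadric has rank two, so we get a node $o\in C_{P_1}$.

Let $s\subset S_1$ be the exceptional curve over $o$. As $T$ has rank $20$, the classes $h$ and $s$ span $\Pic(S_1)_\QQ$, and there are no other nodes. Projection from $o$ gives an elliptic fibration $S_1\to\Bl_o\PP^2\to B$ with fibre class $h-s$. It is the only one, because every isotropic class is proportional to $h\pm s$, and $(h+s)\cdot s<0$. Its fibre over $b$ is $y^2=\delta_b(\lambda,\mu)$, where $\mu^2\delta_b$ is the determinant of \eqref{eq:quadric}. The same applies to $S_2$.

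\begin{lemma}\label{lem:smooth}
The fibres of $S_i\to B$ over the branch points of $\gamma$ are smooth.
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. Since $\dim B=1$, it suffices to show for each fixed $b$ that the following two conditions define a set of pairs $(q_4,q_5)$ of codimension at least two: $q_b|_L$ is a square, and $\delta_b$ has a multiple root. We may assume $b=[1:0]$. The first condition defines an irreducible hypersurface. It does not imply the second, since $q_4=x_0^2+x_1^2+x_2^2+2x_3x_4$ gives $q_b|_L=x_0^2$ and
\[
\mu^2\delta_b=\mu\det\begin{pmatrix}\mu&\lambda&0\\ \lambda&0&\mu^2\\0&\mu^2&\mu\lambda^2\end{pmatrix}=-\mu^2(\lambda^4+\mu^4).\qedhere
\]
\end{proof}

\subsection{The common double cover}

\begin{proof}[Proof of Theorem \ref{thm:line}(ii)]
Put $F_i=S_i\times_BL$. By Lemma \ref{lem:smooth}, this is a smooth double cover of $S_i$. Its canonical divisor is the ramification divisor, which consists of two fibres of $F_i\to L$. So $F_i$ is minimal of Kodaira dimension one.

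Let $Z$ be the variety of lines $\ell\subset X$ that do not lie in $\Pi$ and that meet $L$ at a point $p$ where $\gamma$ is unramified. Such a line spans with $P_i$ a three-space other than $\Pi$, and it belongs to a ruling of the residual quadric. Recording the ruling and the point $p$ defines a morphism $\rho_i\colon Z\to F_i$ over $L$.

The quadric meets $L$ in the reduced scheme $\gamma^{-1}(\gamma(p))$, so it is smooth at $p$, and exactly one line of the ruling passes through $p$. Hence $\rho_i$ is injective. A general quadric \eqref{eq:quadric} meets $\Pi$ in a smooth conic, so none of its lines lies in $\Pi$. Hence $\rho_i$ has dense image.

It follows that $Z$ has a unique two-dimensional component, and that this component is birational over $L$ to both $F_1$ and $F_2$. By uniqueness of minimal models, $F_1\simeq F_2$ over $L$. Call this surface $F_L$. On a dense open subset, $f_i\colon F_L\to S_i$ factors through $Z$ and therefore through $\pi\colon F_{P_i}^\circ\to S_i^\circ$. The pullback of this $\PP^1$-bundle thus has a rational section, and $f_i^*\alpha_i=0$.
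\end{proof}

\begin{corollary}\label{cor:jacobian}
The Jacobians of $S_1\to B$ and $S_2\to B$ are isomorphic over $B$.
\end{corollary}

\begin{proof}
By uniqueness of relatively minimal models, we may work over the open subset of $B$ where both fibrations are smooth. It contains the branch points of $\gamma$. The covering involution $\iota_i$ of $f_i$ acts on the Jacobian $J(F_L/L)=J(S_i/B)\times_BL$, with quotient $J(S_i/B)$.

Both involutions fix the fibre of $F_L$ over a ramification point of $\gamma$ pointwise. So $\iota_1\iota_2$, which is an automorphism over $L$, acts trivially on $H^1(-,\ZZ)$ of one smooth fibre, and hence of all smooth fibres. Thus $\iota_1$ and $\iota_2$ act in the same way on $J(F_L/L)$, and the quotients agree.
\end{proof}

\subsection{Brauer classes and pullbacks}

Let $P$ be a plane in a cubic fourfold with $C_P$ smooth, and let $w\in H^2(S_P,\ZZ/2\ZZ)$ be the class of the $\PP^1$-bundle $\pi$. Then $\alpha_P$ is the character $y\mapsto\frac12\,w\cdot y$ of $T(S_P)$. The standard complement to Theorem \ref{thm:voisin} is
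\[
j(K^\perp)=\{y\in h^\perp\mid w\cdot y=0\},
\]
see \cite[Prop.\ 6.1.18, Ex.\ 6.1.20]{Huy23} and \cite[Prop.\ 3.2.1]{GvG24}. In the proof of Lemma \ref{lem:nodal}, the class $w$ is defined on $\mathcal S\setminus E$, so it is independent of $t$ by \eqref{eq:purity}. Both statements therefore extend to nodal sextics. Intersecting with the transcendental lattices, we obtain
\begin{equation}\label{eq:kernel}
T=\ker(\alpha_i\colon T_i\to\QQ/\ZZ).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:line}(i)]
Let $S$ be the common Jacobian of Corollary \ref{cor:jacobian}. Only the claim about Brauer classes remains. The natural Hodge isometric embedding $T(S_i)\hookrightarrow T(S)$ has image $\ker\beta_i$, see \cite[Thm.\ 5.4.3]{Cal00}. For $i=1,2$ we get two identifications of $T_\QQ$ with $T(S)_\QQ$, and they agree up to sign by Lemma \ref{lem:general}. So we may regard $T(S)$ as a lattice in $T_\QQ$, with $\ker\beta_i=T_i$ for both $i$.

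By \eqref{eq:intersection} and \eqref{eq:kernel}, the characters $\beta_2|_{T_1}$ and $\alpha_1$ both have kernel $T$. As $T$ has index two in $T_1$, they are equal. By symmetry, $\beta_1|_{T_2}=\alpha_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}(iii)]
The first isometry is \eqref{eq:kernel}. For the second, note that $H^2(F_L,\ZZ)$ is torsion free. Indeed, $F_L$ is an elliptic surface over $\PP^1$ with Euler number $48$ and no multiple fibres, so it is simply connected \cite[Ch.\ II, \S2]{FM94}.

A dense open subset $W\subset F_L$ parametrizes lines of $Z$. The closure of this family in $F_L\times X$ defines the Fano correspondence $\varphi_L\colon T\to H^2(F_L,\ZZ)$. Since $\pi^*j_i=\varphi$, the maps $\varphi_L$ and $f_i^*j_i$ agree after restriction to $W$. Their difference is thus a morphism of Hodge structures from $T$ to a span of curve classes, so it vanishes. Hence $\varphi_L=f_i^*j_i$ is injective and multiplies the form by $-2$. Extending it to $T_\QQ$ and using \eqref{eq:intersection}, we conclude that
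\[
f_1^*T(S_1)\cap f_2^*T(S_2)=\varphi_L(T_1)\cap\varphi_L(T_2)=\varphi_L(T).\qedhere
\]
\end{proof}

\end{document}
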